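\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^d}
\newcommand{\B}{\mathbb{B}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dg}{\operatorname{div}_{\gamma}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\title{On Dean--Kawasaki Dynamics with Stiff Drift Potential:\\
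Global Well-Posedness for Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Dean--Kawasaki equation with space-time white noise on the
$d$-dimensional torus is globally well posed for densities if the Fourier
transform of the pair interaction grows like $|k|^{2s}$ with $s>d/2$. For every
value of the diffusion parameter and every positive H\"older continuous initial
density there is an energy solution, unique in law. It is a continuous
nonnegative function, and its law converges to the Gibbs measure. The noise is
not regularised, and the equation contains neither a counterterm nor a
reflection term.

\smallskip\noindent
\textbf{Keywords} Dean--Kawasaki equation $\cdot$ Singular SPDE $\cdot$ Energy
solution $\cdot$ Wasserstein diffusion $\cdot$ Bismut formula

\noindent
\textbf{Mathematics Subject Classification} 60H15 $\cdot$ 60H17 $\cdot$ 60J46
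$\cdot$ 60H07 $\cdot$ 82C31
\end{abstract}

\section{Introduction and main result}

We ask whether the Dean--Kawasaki equation \cite{Dean,Kawasaki}
\begin{equation}\label{DK}
d\rho_t=\frac{\alpha}{2}\Delta\rho_t\,dt
+\nabla\cdot\Big(\rho_t\nabla\frac{\delta F(\rho_t)}{\delta\rho_t}\Big)dt
+\nabla\cdot\big(\sqrt{\rho_t}\,dW_t\big),
\end{equation}
driven by a vector-valued space-time white noise $dW$, can describe the
evolution of a density. This is how it is used in fluctuating hydrodynamics.
For smooth potentials $F$ the answer is negative. Konarovskyi, Lehmann and von
Renesse \cite{KLR1,KLR2} showed that solutions then exist only for a discrete
set of values of $\alpha$, and that they are empirical measures of finitely many
particles.

We show that the answer is positive, in every dimension and for every
$\alpha\in\R$, if the interaction penalises short waves strongly enough. On
$\T=\R^d/\mathbb Z^d$, with $\la f,g\ra=\int_{\T}fg\,dy$, let
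\begin{equation}\label{F}
F(\rho)=\frac14\la\rho,A\rho\ra+F^0(\rho),\qquad
F^0(\rho)=\frac12\la\rho,V_1*\rho\ra+\la V_2,\rho\ra .
\end{equation}
Here $V_1\in W^{1,1}(\T)$ is even, $V_2$ is Lipschitz, and $A$ is a Fourier
multiplier. Its symbol $\hat A$ is real, even and smooth on
$\R^d\setminus\{0\}$, and satisfies $\hat A(0)=0$ and
\begin{equation}\label{symbol}
\hat A(k)\ge c|k|^{2s},\qquad
|\partial^{\mathbf j}\hat A(k)|\le C_{\mathbf j}|k|^{2s-|\mathbf j|}
\end{equation}
for some $c>0$, some $s>d/2$ and all multi-indices $\mathbf j$. We call such a
potential \emph{stiff}. The model case is $A=\sigma(-\Delta)^s$, where
$\sigma>0$ may be arbitrarily small.

Fix the total mass $b>0$. Let $\gamma$ be the law of $b+\xi$, where $\xi$ is the
centred Gaussian field with zero spatial mean and covariance $A^{-1}$. Since
$s>d/2$, this field is continuous. The Gibbs measure and the Wasserstein energy
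form are
\begin{gather*}
\nu=\omega\gamma,\qquad
\omega(\rho)=\frac1Z\,1_{\{\min\rho>0\}}
\exp\big(-\alpha\la\rho,\log\rho\ra-2F^0(\rho)\big),\\
\cE(G,G')=\frac12\int\la\nabla DG\cdot\nabla DG',\rho\ra\,\nu(d\rho),
\qquad G,G'\in\cC .
\end{gather*}
The constant $Z$ makes $\nu$ a probability measure, and
$DG=\delta G/\delta\rho$. The class $\cC$ consists of the functions
$G=g(\la\varphi_1,\cdot\ra,\dots,\la\varphi_n,\cdot\ra)$ with
$g\in C_b^\infty(\R^n)$ and trigonometric polynomials $\varphi_i$. For a linear
functional $\Lambda$ on $\cC$ put
\[
\|\Lambda\|_*=\sup\{\Lambda(G):\ G\in\cC,\ \sup|G|\le1,\ \cE(G,G)\le1\}.
\]
We identify a function $f$ with the functional $G\mapsto\int fG\,d\nu$, so that
$\|f\|_*\le\|f\|_{L^1(\nu)}$.

Solutions have the regularity of $\xi$, so the product $\rho\nabla A\rho$ has to
be defined as a limit. Fix an even smooth function $\chi:\R^d\to[0,1]$ which
equals $1$ for $|k|\le1$ and $0$ for $|k|\ge2$. Let $J_N$ be the multiplier with
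symbol $\chi(k/N)$, and let $F_N$ be \eqref{F} with $J_NA$ in place of $A$. The
It\^o formula of \cite{KLR2} attaches to $F_N$ the operator
\[
L_NG(\rho)=\frac\alpha2\la\Delta DG,\rho\ra-\la\nabla DG\cdot\nabla DF_N,\rho\ra
+\frac12\sum_{i,j}\partial_{ij}g\,\la\nabla\varphi_i\cdot\nabla\varphi_j,\rho\ra .
\]
We write ucp for convergence in probability, uniformly on compact time
intervals.

\begin{definition}\label{def}
Let $\rho_t$, $t\ge0$, be an adapted process of nonnegative functions of mass
$b$, with continuous paths in $C^\kappa(\T)$ for some $\kappa>0$. It is an
\emph{(energy) solution} to \eqref{DK} if the following two conditions hold.
\begin{enumerate}
\item[(M)] For each $G\in\cC$ there is a continuous martingale $M^G$ with
$M_0^G=0$ and
\begin{equation}\label{QV}
[M^G]_t=\int_0^t\la|\nabla DG(\rho_r)|^2,\rho_r\ra\,dr,
\end{equation}
such that for every $t_0>0$, as $N\to\infty$,
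\[
\int_{t_0}^tL_NG(\rho_r)\,dr\longrightarrow
G(\rho_t)-G(\rho_{t_0})-(M^G_t-M^G_{t_0})\quad\text{ucp on }[t_0,\infty).
\]
\item[(E)] If $f_n\in L^2(\nu)$ are Borel functions, each bounded on bounded
subsets of $C(\T)$, and $\|f_n\|_*\to0$, then $\int_{t_0}^tf_n(\rho_r)\,dr\to0$
ucp on $[t_0,\infty)$ for every $t_0>0$.
\end{enumerate}
\end{definition}

On nonnegative functions of mass $b$ the map $\la\varphi,\cdot\ra$ agrees with an
element of $\cC$. Thus (M) contains the usual weak form of \eqref{DK}, with the
quadratic variation $\int_0^t\la|\nabla\varphi|^2,\rho_r\ra dr$. Condition (E) is
a qualitative version of the energy estimate that is imposed for the stochastic
Burgers equation in \cite{GoJ,GuJ,GP}.

\begin{theorem}[Existence and uniqueness of density-valued solutions]\label{main}
Let $d\ge1$, $s>d/2$ and $\alpha\in\R$, and let $F$ satisfy \eqref{F} and
\eqref{symbol}. For every strictly positive H\"older continuous function
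$\rho_0$, equation \eqref{DK} has a solution $\rho_t$, $t\ge0$, starting from
$\rho_0$, and this solution is unique in law. Moreover, with $b=\la1,\rho_0\ra$:
\begin{enumerate}
\item[(i)] The solution is a Markov process. Its semigroup is the
$\nu$-symmetric semigroup associated with the closure of $\cE$.
\item[(ii)] For every $t>0$ the law of $\rho_t$ is absolutely continuous with
respect to $\nu$. In particular, $\rho_t$ is almost surely strictly positive and
of class $C^\kappa$ for all $\kappa<s-d/2$.
\item[(iii)] The law of $\rho_t$ converges to $\nu$ in total variation as
$t\to\infty$.
\item[(iv)] The law of the solution does not depend on $\chi$. For each
$\kappa>0$ it is a weakly continuous function of $\rho_0$ on the set of strictly
positive elements of $C^\kappa(\T)$ of mass $b$.
\end{enumerate}
\end{theorem}

The fluctuations of the linearised equation on a length scale $l$ have size
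$l^{s-d/2}$, so the theorem covers the whole subcritical range. For $s\le d/2$
the measure $\gamma$ is not carried by functions, and we make no claim. We also
do not address pathwise uniqueness, or uniqueness without condition (E).

The rigidity theorem of \cite{KLR1,KLR2} has been extended in
\cite{KM,MRZ,DSK}. Nontrivial processes with the noise of \eqref{DK} and a
singular correction in the drift were found in \cite{RS,KR,DS1,DS2}, but their
states are singular measures. Well-posedness for densities is known after the
noise has been coloured, truncated or discretised \cite{FG,DKP,CF}.

The closest earlier work concerns the thin-film equation with thermal noise
\cite{GGKO}, which for linear mobility is the case $d=s=1$, $\alpha=0$ of
\eqref{DK}. Gvalani and Tempelmayr \cite{GT} proved the stochastic estimates for
a renormalised model of that equation with non-degenerate mobility. Gess, Otto
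and Sauerbrey \cite{GOS} constructed the one-dimensional dynamics by Dirichlet
forms, and characterised it as an energy solution when the reference measure is
Gaussian and the mobility is non-degenerate. We use a Dirichlet form in the same
spirit. Our uniqueness proof follows the duality method of \cite{GP,GPP}, which
treat additive noise and initial laws that have a density with respect to the
invariant measure. Two steps are new, to the best of our knowledge, and both are
carried out for all $d$ and all $s>d/2$. One is the identification of the drift
up to the boundary $\{\min\rho=0\}$, where the mobility degenerates. With constant
mobility a reflection measure is needed there \cite{DZ}. The other is the passage
from almost every initial density to every one. This step is needed to start from
a smooth density, since smooth functions form a $\nu$-null set.

\medskip
\textit{Contents of the paper.} Section~\ref{s:prel} introduces the diffusion
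associated with $\cE$. In Section~\ref{s:ibp} we show that it solves \eqref{DK}.
In Section~\ref{s:proof} a time change moves the density $\omega$ into the
mobility. This reduces the behaviour near a given initial density to that of a
diffusion with Gaussian invariant measure, and Theorem~\ref{main} follows from two
estimates for such diffusions. These are proved in the appendix. They rest on a
Bismut-type formula, which expresses the logarithmic derivative of the transition
density through a \emph{linear} It\^o equation without singular products.

\section{Preliminaries}\label{s:prel}

Throughout we put
\[
H=s-\frac d2,\qquad \theta=\frac1{2s+2},\qquad\text{so that}\qquad
1-(d+2)\theta=2H\theta,
\]
and $\kappa$ is a number in $(0,\min\{1,H\})$. Points of the torus are called $y$,
states are called $x$, and frequencies $k$ belong to $2\pi\mathbb Z^d$. We write
$\|\cdot\|_p$ for the norm of $L^p(\T)$, $|\nabla|=(-\Delta)^{1/2}$, and
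$\|h\|_{-1}=\||\nabla|^{-1}h\|_2$ if $h$ has mean zero. The derivative in the
direction $h$ is $D_h$, and $DG$ is normalised to have mean zero.

The operators $J_N$ are uniformly bounded on $C(\T)$. With $\Delta_0=J_1$ and
$\Delta_j=J_{2^j}-J_{2^{j-1}}$, the norm
\[
|x|_\kappa=\sup_{j\ge0}2^{j\kappa}\|\Delta_jx\|_\infty
\]
is equivalent to that of $C^\kappa(\T)$. Let $\B_\kappa$ be the closure in this
norm of the real trigonometric polynomials of mass $b$. Let $E_N$ be the space of
real trigonometric polynomials with frequencies $0<|k|\le2N$, equipped with the
inner product of $L^2(\T)$. We write $\Pi_N$ for the orthogonal projection onto
$b+E_N$.

We use the following standard Gaussian facts \cite{Bog}. The measure $\gamma$ is
carried by $\B_\kappa$ and has full support there. We have $\Pi_Nx\to x$ in
$\B_\kappa$ for $\gamma$-a.e.\ $x$, and $|x|_\kappa$ has all exponential moments.
Since $\omega(x)\le Ce^{C\|x\|_\infty}$ on $\B_\kappa$, the function $\omega$
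belongs to every $L^p(\gamma)$, $p<\infty$. For a smooth vector field $\Phi$ with
values in some $E_N$, with real Fourier basis $(e_i)$, set
\begin{equation}\label{gibp}
\dg\Phi=\sum_iD_{e_i}\la\Phi,e_i\ra-\la A\Phi,x\ra,
\qquad\text{so that}\qquad
\int\Theta\dg\Phi\,d\gamma=-\int D_\Phi\Theta\,d\gamma .
\end{equation}
The last identity holds if $\Phi$ and its derivative grow polynomially, and
$\Theta$ is locally Lipschitz, with values and local Lipschitz constants growing
at most exponentially.

\begin{lemma}\label{l:min}
We have $\gamma(0<\min x\le\eps)\le C\eps$ for all $\eps>0$.
\end{lemma}

\begin{proof}
The function $x\mapsto\min x$ is concave and $\gamma$ is log-concave
\cite{Borell}. Hence $r\mapsto\gamma(\min x>r)$ is log-concave. It is positive for
$r<b$, and therefore Lipschitz near $0$.
\end{proof}

For a function $m(x)=m(x)(y)\ge0$ consider the form
\[
\cE^m(G,G')=\int\la m(x),\nabla DG(x)\cdot\nabla DG'(x)\ra\,\gamma(dx),
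\qquad G,G'\in\cC,
\]
in $L^2(\mu)$. We need two cases.
\begin{enumerate}
\item[(I)] $m(x)=\frac12\omega(x)x$ and $\mu=\nu$, with state space
$\{x\in\B_\kappa:x\ge0\}$. Then $\cE^m=\cE$.
\item[(II)] $m$ and $d\mu/d\gamma$ are continuous and lie between two positive
constants, with state space $\B_\kappa$.
\end{enumerate}

\begin{lemma}\label{l:form}
In both cases $\cE^m$ is closable, and its closure is a quasi-regular, strongly
local and conservative Dirichlet form. If $x_0\in\B_\kappa$, and $\phi$ is a
bounded Lipschitz function on $[0,\infty)$ which is constant near $0$, then
$\phi(|x-x_0|_\kappa)$ belongs to the domain, with the same gradient in both
cases.
\end{lemma}

\begin{proof}
Suppose that $G_n\to0$ in $L^2(\mu)$ and that $(G_n)$ is $\cE^m$-Cauchy. Let
$h\in E_N$, and let $\psi$ be bounded and Lipschitz. In case (I) let $\psi$ vanish
outside $\{1/R\le x\le R\}$ for some $R$. By \eqref{gibp},
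\[
\int\psi\,D_hG_n\,d\gamma=\int G_n\big(\la Ah,x\ra\psi-D_h\psi\big)d\gamma\to0.
\]
Thus the limit of $\nabla DG_n$ is zero, which proves closability. The Markov
property and strong locality follow from the chain rule. The form is conservative
because $1\in\cC$.

Let $\psi_n(x)=\phi(\max_{j\le n}2^{j\kappa}\|\Delta_j(x-x_0)\|_\infty)$. This is a
bounded Lipschitz function of finitely many Fourier coefficients. So it belongs to
the domain, and $\|\nabla D\psi_n\|_2\le C2^{Cn}$. If $\phi$ is constant on
$[0,c]$, then $\psi_n=\psi_{n-1}$ outside the set
$\{2^{n\kappa}\|\Delta_n(x-x_0)\|_\infty\ge c\}$. This set has $\gamma$-measure
$O(2^{-pn})$ for every $p$, because $2^{n\kappa}\|\Delta_nx_0\|_\infty\to0$ and
$|x|_{\kappa'}$ has all moments for $\kappa<\kappa'<\min\{1,H\}$. Hence the series
$\sum_n(\psi_n-\psi_{n-1})$ and the series of its gradients converge absolutely in
every $L^p(\gamma)$. This proves the second assertion.

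Apply this with $\kappa'$, $x_0=b$ and $\phi_R(v)=\min\{1,(v-R)_+\}$. Dominated
convergence in the series shows that $\phi_R(|x-b|_{\kappa'})\to0$ in the form
norm as $R\to\infty$. So the complements of the compact sets
$\{|x-b|_{\kappa'}\le R+1\}\subset\B_\kappa$ have capacity tending to zero. Since
countably many elements of $\cC$ separate points, the form is quasi-regular.
\end{proof}

Each of these forms is therefore associated with a $\mu$-symmetric conservative
diffusion $(\rho_t,\p_x)$, with transition function $p_t$, resolvent $R_\lambda$
and generator $L$. We shall use the following facts from
\cite[Chapters 2 and 4--6]{FOT} and \cite[Chapters IV--VI]{MR}. As usual, q.e.\
means outside a set of capacity zero.
\begin{enumerate}
\item[(D1)] Sets of capacity zero are $\p_\mu$-a.s.\ never visited. For bounded
Borel $f$, the functions $p_tf$ ($t>0$) and $R_\lambda f$ are quasi-continuous
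elements of the domain. Quasi-continuous functions that agree a.e.\ agree q.e. A
sequence of such functions that converges in the form norm has a subsequence
converging q.e.\ to a quasi-continuous version of the limit.
\item[(D2)] For quasi-continuous $u$ in the domain,
$u(\rho_t)-u(\rho_0)=M^u_t+N^u_t$. Here $M^u$ is a martingale additive functional
with $\E_\mu[M^u]_t=2t\,\cE^m(u,u)$, and $N^u_t=\int_0^tLu(\rho_r)dr$ if $u$ is in
the domain of $L$. If $u_n\to u$ in the form norm, then $N^{u_n}\to N^u$ ucp under
$\p_\mu$. In case (I), $M^G$ satisfies \eqref{QV} for $G\in\cC$.
\item[(D3)] The process killed on leaving an open set $O$ is associated with the
part of the form on $O$. This is its restriction to the functions whose
quasi-continuous version vanishes q.e.\ outside $O$.
\item[(D4)] In case (II), the process for $\mu=\tilde\omega\gamma$ is obtained from
the process $X$ for $\mu=\gamma$ by the time change inverse to
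$t\mapsto\int_0^t\tilde\omega(X_r)dr$.
\end{enumerate}
From now on $\p_x$, $p_t$, $R_\lambda$ and $L$ refer to case (I).

\section{Integration by parts formula for the Gibbs measure}\label{s:ibp}

The next theorem identifies the generator of $\cE$. No boundary term appears,
although $\omega$ jumps at $\{\min x=0\}$. The formal reason is that the vector
field $\nabla\cdot(x\nabla\varphi)$ vanishes at the zeros of a smooth function
$x\ge0$. Under $\nu$ this field may be only a distribution. We therefore first
replace it by a continuous field with the same Gaussian divergence.

\begin{theorem}[Integration by parts formula]\label{t:ibp}
For every $G\in\cC$ we have $\|L_NG+\cE(G,\cdot)\|_*\to0$ as $N\to\infty$.
\end{theorem}

\begin{proof}
For a trigonometric polynomial $\varphi$ put
$\Lambda^\varphi_N=L_N\la\varphi,\cdot\ra+\cE(\la\varphi,\cdot\ra,\cdot)$. If
$G=g(\la\varphi_1,\cdot\ra,\dots)$, the product rule gives
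\[
\int G'L_NG\,d\nu+\cE(G,G')=\sum_i\Lambda_N^{\varphi_i}(G'\partial_ig).
\]
The functions $\partial_ig$ and $\la|\nabla D\partial_ig|^2,x\ra$ are bounded on
the state space. So it suffices to prove $\|\Lambda_N^\varphi\|_*\to0$. Write
\begin{gather*}
\sT x=\nabla\cdot(x\nabla\varphi),\qquad Q_N(x)=\la\sT x,J_NAx\ra,\\
\Xi(x)=\frac\alpha2\la\Delta\varphi,x\ra
-\la\nabla\varphi\cdot\nabla(V_1*x+V_2),x\ra .
\end{gather*}
Then $L_N\la\varphi,\cdot\ra=\Xi+\frac12Q_N$ and
$\cE(\la\varphi,\cdot\ra,G)=-\frac12\int D_{\sT x}G\,d\nu$. We have to show that
$(Q_N)$ is a Cauchy sequence for $\|\cdot\|_*$, and that
\begin{equation}\label{limit}
\lim_{N\to\infty}\int Q_NG\,d\nu=\int(D_{\sT x}G-2\Xi G)\,d\nu,\qquad G\in\cC.
\end{equation}
Constants below may depend on $\varphi$, and $N$ is large.

\emph{Step 1: symmetrisation.} Let $\sT^*h=-\nabla\varphi\cdot\nabla h$, let
$A^{-1}$ vanish on constants, and put
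\[
B_N=\tfrac12\big(J_N\sT+A^{-1}\sT^*J_NA\big),\qquad
\Phi_N(x)=B_N(x-b)+b\Delta\varphi .
\]
Then $Q_N=\la A\Phi_N,x\ra$. The operators $\sT$ and $B_N$ depend linearly on
$\varphi$. For $\varphi=e^{il\cdot y}$ with $l\ne0$ they shift frequencies by $l$,
and
\[
B_Ne^{ik\cdot y}=\frac{w_N(k)-w_N(k+l)}{2\hat A(k+l)}\,e^{i(k+l)\cdot y},
\qquad w_N(k)=(l\cdot k)\hat A(k)\chi(k/N),
\]
where the right-hand side is read as zero if $k+l=0$. In particular the finite
rank operators $J_N\sT$ and $B_N$ have trace zero, so that
\begin{equation}\label{twofields}
Q_N=-\dg(J_N\sT x)=-\dg\Phi_N .
\end{equation}
By \eqref{symbol}, $|\nabla w_N(k)|\le C|k|^{2s}$. Hence the coefficients of $B_N$
are bounded uniformly in $k$ and $N$. For $N'\ge N$, those of $B_{N'}-B_N$ vanish
when $|k|\le N/2$. Under $\gamma$, the centred Gaussian field
$|\nabla|^{H/2}(\Phi_{N'}-\Phi_N)$ thus has pointwise variance at most
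$C\sum_{|k|>N/2}|k|^{H-2s}\le CN^{-H}$. By the Sobolev embedding,
\begin{equation}\label{small}
\big\|\,\|\Phi_{N'}-\Phi_N\|_\infty\big\|_{L^p(\gamma)}\le C_pN^{-H/2},
\qquad N'\ge N,\quad p<\infty .
\end{equation}

\emph{Step 2: the Cauchy property.} For $\delta>0$ let
$\psi_\delta(x)=\min\{1,(\delta^{-1}\min x-1)_+\}$, and let $\psi_0=1$. We claim
that, for some $c>0$,
\begin{equation}\label{cauchy}
\|(Q_{N'}-Q_N)\psi_\delta\|_*\le CN^{-c},\qquad N'\ge N,\quad\delta\ge0 .
\end{equation}
By dyadic summation we may assume $N'\le2N$. Put $Q=Q_{N'}-Q_N$,
$\Phi=\Phi_{N'}-\Phi_N$ and $\eps=N^{-8s-4}$. Let $|G|\le1$ and $\cE(G,G)\le1$. By
\eqref{gibp} and \eqref{twofields},
\[
\int QG\psi_\delta\,d\nu=\int QG\psi_\delta(1-\psi_\eps)\,d\nu
+\int\psi_\delta\psi_\eps D_\Phi G\,d\nu
+\int G\,D_\Phi(\psi_\delta\psi_\eps\omega)\,d\gamma .
\]
We have $\|Q\|_{L^2(\gamma)}\le CN^{2s}$. By H\"older's inequality and
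Lemma~\ref{l:min}, the first term is at most $CN^{2s}\eps^{1/4}=C/N$ in absolute
value. Put $\zeta=1_{\{\min x\ge\eps\}}/\min x$. The other two integrands satisfy
\begin{align*}
\psi_\eps|D_\Phi G|&\le C\|\Phi\|_\infty\,\zeta^{1/2}\la|\nabla DG|^2,x\ra^{1/2},\\
|D_\Phi(\psi_\delta\psi_\eps\omega)|&\le
C\|\Phi\|_\infty\,\omega\,(1+\|x\|_\infty+\zeta).
\end{align*}
The second bound is uniform in $\delta$, since
$|D_\Phi\psi_\delta|\le2\|\Phi\|_\infty/\min x$. Lemma~\ref{l:min} gives
$\|\zeta\|_{L^p(\gamma)}\le C_p\,\eps^{1/p-1}$ for $p>1$. This is at most
$CN^{H/4}$ if $p$ is close to $1$. H\"older's inequality and \eqref{small} now
bound the last two terms by $CN^{-H/4}$. This proves \eqref{cauchy}.

\emph{Step 3: the limit.} Fix $G\in\cC$ and put
$I_\delta=\lim_N\int Q_NG\psi_\delta\,d\nu$. By \eqref{cauchy} the convergence is
uniform in $\delta$, so $I_\delta\to I_0$ as $\delta\to0$.

Fix $\delta>0$. The function $\Theta=\psi_\delta\omega$ is locally Lipschitz for
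the uniform norm, with constant $C_\delta e^{C\|x\|_\infty}$. The same holds for
$\Theta_n=\Theta\circ J_n$, uniformly in $n$. By the second formula in
\eqref{twofields} and by \eqref{small}, the integrals
$\int Q_NG\Theta_n\,d\gamma$ converge as $N\to\infty$, uniformly in $n$. So the
limits in $N$ and $n$ can be exchanged. Since $G\Theta_n$ depends on finitely many
Fourier coefficients, the first formula in \eqref{twofields} gives
\[
I_\delta=\lim_{n\to\infty}\int\Big(\Theta_nD_{\sT x}G
+G\,(D_{J_n\sT x}\Theta)(J_nx)\Big)d\gamma .
\]
If $j_n$ denotes the kernel of $J_n$, then
\[
(J_n\sT x-\sT J_nx)(y)=\int\nabla j_n(y-y')\cdot
\big(\nabla\varphi(y')-\nabla\varphi(y)\big)x(y')\,dy'-\Delta\varphi(y)J_nx(y).
\]
These commutators are uniformly bounded on $C(\T)$, and they vanish on each
trigonometric polynomial for large $n$. So they tend to zero strongly, as in
Friedrichs' lemma. We may therefore replace $J_n\sT x$ by $\sT J_nx$ in the formula
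for $I_\delta$.

Now let $x$ be smooth and positive. Integration by parts on $\T$ gives
$D_{\sT x}\omega=-2\Xi\omega$. At each minimum point of $x$ we have
$\sT x=\Delta\varphi\,\min x$, and hence
$|D_{\sT x}\psi_\delta|\le2\|\Delta\varphi\|_\infty1_{\{\delta\le\min x\le2\delta\}}$.
We apply these two facts at the state $J_nx$. Dominated convergence yields
\[
\Big|I_\delta-\int\psi_\delta\,(D_{\sT x}G-2\Xi G)\,d\nu\Big|
\le C\,\nu(\min x\le2\delta),
\]
with $C$ independent of $\delta$. Letting $\delta\to0$ gives \eqref{limit}.
\end{proof}

The estimate in the next corollary is a variant of the Kipnis--Varadhan inequality
\cite{KV}. We derive it from the forward-backward decomposition of \cite{LZ}.

\begin{corollary}\label{c:stat}
For $T>0$ and $f\in L^2(\nu)$,
\begin{equation}\label{KV}
\E_\nu\sup_{t\le T}\Big|\int_0^tf(\rho_r)\,dr\Big|\le C_T\|f\|_* .
\end{equation}
For $G\in\cC$ we have $\int_0^tL_NG(\rho_r)dr\to G(\rho_t)-G(\rho_0)-M^G_t$ ucp
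under $\p_\nu$.
\end{corollary}

\begin{proof}
The left-hand side of \eqref{KV} is a seminorm $\mathsf s(f)$, and
$\mathsf s(f)\le T\|f\|_{L^1(\nu)}$. Let $v=R_1f$, so that $f=v-Lv$. By
reversibility,
\[
-2\int_0^tLv(\rho_r)\,dr=M^v_t+\bar M^v_T-\bar M^v_{T-t},
\]
where $\bar M^v$ is the corresponding martingale of the process reversed at time
$T$. Doob's inequality gives
$\mathsf s(f)^2\le C_T(\|v\|_{L^2(\nu)}^2+\cE(v,v))=C_T\int fR_1f\,d\nu$.

Fix $f$. By the Hahn--Banach theorem there is $u\in L^2(\nu)$ with
$\int fu\,d\nu=\mathsf s(f)$ and $|\int f'u\,d\nu|\le\mathsf s(f')$ for all $f'$.
The two bounds on $\mathsf s$ show that $|u|\le T$, and that $u$ is in the form
domain with $\cE(u,u)\le C_T$. So $u$ is a limit in the form norm of elements of
$\cC$ bounded by $2T$. This gives \eqref{KV}.

The functions $G_n=nR_nG$ converge to $G$ in the form norm. Thus
$\|LG_n+\cE(G,\cdot)\|_*\to0$, and $\int_0^tLG_n(\rho_r)dr\to N^G_t$ ucp by (D2).
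The second assertion follows from Theorem~\ref{t:ibp} and from \eqref{KV} applied
to $L_NG-LG_n$.
\end{proof}

\section{Time change and proof of the main result}\label{s:proof}

We first show that all processes started near a given positive density have almost
the same law after a short time.

\begin{proposition}\label{p:loc}
Let $x_0\in\B_\kappa$ be strictly positive and let $\eps>0$. There exist a
neighbourhood $\mathcal V$ of $x_0$ in $\B_\kappa$, a stopping time $\tau\le\eps$,
a constant $C$ and a measure $\mu_\eps\le C\nu$ such that for $\nu$-a.e.\
$x\in\mathcal V$
\begin{gather}
\|\p_x(\rho_\tau\in\cdot)-\mu_\eps\|_{TV}\le\eps,\label{loc1}\\
\p_x\big(|\rho_t-\rho_r|_{\kappa/4}\le C|t-r|^{\kappa\theta/16}
\ \text{for all }r,t\le\tau\big)\ge1-\eps.\label{loc2}
\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1: a localised mobility.} Let
$0<\eps_0<\min\{1,\frac14\min x_0\}$. Choose $\vartheta\in C_b^\infty(\R)$ with
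$|\vartheta|\le2\eps_0$ and $\vartheta(v)=v$ for $|v|\le\eps_0$. Choose
$\zeta\in C_c^\infty(\R;[0,1])$ equal to $1$ on $[0,1]$. For $x\in C(\T)$ set
\[
\mathsf r(x)=x_0+\zeta(\|x-x_0\|_2^2)\,\vartheta(x-x_0),\qquad
\tilde\omega(x)=\omega(\mathsf r(x)),\qquad
m(x)=\tfrac12\tilde\omega(x)\,\mathsf r(x).
\]
The formula for $\omega$ makes sense for positive functions of any mass. On the
range of $\mathsf r$ it is smooth and satisfies $|D_h\omega|\le C\|h\|_1$. Hence
$m$ satisfies conditions (A1) and (A2) of the appendix, with an ellipticity
constant that does not depend on $\eps_0$. Moreover
$\|m(x)-m(x_0)\|_\infty\le C\eps_0$ for all $x$, and $m(x_0)$ is uniformly
continuous. We fix $\eps_0$ and $r_0$ so small that (A3) holds with the constant
$\eta$ of Theorem~\ref{t:gal}. Let $X$ be the diffusion of $\cE^m$ in
$L^2(\gamma)$.

\emph{Step 2: the bounds of Theorem~\ref{t:gal} hold for $X$.} Let $R^N_\lambda$
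and $P^N_t$ be the resolvent and the semigroup of the finite-dimensional diffusion
of the appendix. We regard them as self-adjoint operators on $L^2(\gamma)$, by
composing them with the conditional expectation given $\Pi_Nx$. For
$f\in L^2(\gamma)$ the functions $u_N=R_\lambda^Nf$ are bounded in the domain of
$\cE^m$, by ellipticity. For $G\in\cC$ and large $N$ they satisfy
\[
\lambda\int u_NG\,d\gamma
+\int\big\la\nabla Du_N,J_N\big(m(\Pi_Nx)\nabla DG\big)\big\ra\,d\gamma
=\int fG\,d\gamma .
\]
The fields $J_N(m(\Pi_Nx)\nabla DG)$ converge to $m\nabla DG$ in
$L^2(\gamma\otimes dy)$. Thus $R^N_\lambda$ converges weakly to the resolvent of
$X$. The convergence is strong, because
$\|R^N_\lambda f\|^2_{L^2(\gamma)}=-\frac d{d\lambda}\int fR^N_\lambda f\,d\gamma$
is minus the derivative of a convex function of $\lambda$. Hence the semigroups
converge strongly too.

Pass to a subsequence, using countably many test functions. Then, for
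$\gamma$-a.e.\ $x$, the Fourier coefficients at rational times of the
finite-dimensional diffusion started from $\Pi_Nx$ converge jointly in law to those
of $X$ started from $x$. Also $\Pi_Nx\to x$ in $\B_\kappa$. By lower
semicontinuity, \eqref{gal1} and \eqref{gal2} hold for $X$, at rational times and
for starting points in a set of full $\gamma$-measure.

\emph{Step 3: comparison with $\rho$.} On $\{\|x-x_0\|_\infty\le\eps_0\}$ we have
$\tilde\omega=\omega$ and $m=\frac12\omega x$. Let
$O=\{x\in\B_\kappa:|x-x_0|_{\kappa/4}<\eps_1\}$ with $\eps_1$ small.
Lemma~\ref{l:form}, applied with $\kappa/4$, gives a continuous cut-off function
$\psi$ which equals $1$ near $\overline O$ and vanishes where
$\|x-x_0\|_\infty\ge\eps_0$. It belongs to the domains of both $\cE$ in $L^2(\nu)$
and $\cE^m$ in $L^2(\tilde\omega\gamma)$.

The two form norms coincide on the products $\psi G$, $G\in\cC$. By approximation,
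multiplication by $\psi$ maps bounded elements of either domain into both domains,
the forms agree on these products, and uniformly bounded convergent sequences are
mapped to convergent sequences. Near $\overline O$ the two forms therefore have the
same sets of capacity zero and the same quasi-continuous versions. So they have the
same part on $O$. By (D3) and (D4), for a.e.\ starting point in $O$ and up to the
exit from $O$, the process $\rho$ has the law of $X$ time-changed by the inverse of
$\int_0^t\tilde\omega(X_r)dr$.

For a small rational $t_1>0$ define $\tau$ by
$\int_0^\tau\tilde\omega(\rho_r)^{-1}dr=t_1$. Then
$\tau\le t_1\sup\tilde\omega\le\eps$, and $\rho_\tau$ corresponds to $X_{t_1}$. By
\eqref{gal1} and Kolmogorov's criterion, the $(\kappa\theta/16)$-H\"older seminorm
of $X:[0,T_0]\to\B_{\kappa/4}$ is bounded in $L^q$, uniformly over almost all
starting points with $|x-x_0|_\kappa<\eps_1/2$. Hence, if $t_1$ is small, $X$
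leaves $O$ during $[0,t_1]$ with probability at most $\eps/8$. This gives
\eqref{loc2}.

By \eqref{gal2} we can choose a ball $\mathcal V$ around $x_0$ so small that the
laws of $X_{t_1}$ for almost all starting points in $\mathcal V$ differ by at most
$\eps/2$. Let $\mu_\eps$ be the restriction to $O$ of the law of $X_{t_1}$ for the
initial law $\gamma(\cdot\,|\,\mathcal V)$. Then \eqref{loc1} holds. Since $\gamma$
is invariant for $X$, we have $\mu_\eps\le1_O\gamma/\gamma(\mathcal V)\le C\nu$.
\end{proof}

\begin{corollary}\label{c:res}
Let $f$ be bounded and Borel, and let $\lambda>0$. Then $R_\lambda f$ has a
$\nu$-essential limit at every strictly positive point $x_0$ of $\B_\kappa$.
\end{corollary}

\begin{proof}
By the strong Markov property,
$|R_\lambda f(x)-\E_xR_\lambda f(\rho_\tau)|\le2\eps\sup|f|$. So \eqref{loc1} gives
\[
\Big|R_\lambda f(x)-\int R_\lambda f\,d\mu_\eps\Big|
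\le(2+\lambda^{-1})\,\eps\sup|f|\qquad\text{for $\nu$-a.e. }x\in\mathcal V .
\]
Every neighbourhood of $x_0$ has positive measure, and $\eps$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Existence.} Choose $\kappa$ with $\rho_0\in\B_\kappa$. Let $\nu_n\ll\nu$ be
any probability measures carried by balls of $\B_\kappa$ around $\rho_0$ whose
radii tend to zero. Given $\eps>0$, take $\tau$ and $C$ from
Proposition~\ref{p:loc}. For large $n$ the strong Markov property gives
\begin{equation}\label{dom}
\p_{\nu_n}(\rho_{\tau+\cdot}\in\mathcal A)\le C\,\p_\nu(\mathcal A)+\eps
\end{equation}
for all measurable sets of paths $\mathcal A$. Together with \eqref{loc2}, this
shows that $(\p_{\nu_n})$ is tight on $C([0,\infty);\B_{\kappa/8})$. Let $\p$ be a
limit point. Along a further subsequence $(\rho,\tau)$ converges in law. So
\eqref{dom} also holds for $\p$, with a random time $\tau\le\eps$ on an extension
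of the probability space. Take $\eps\le t_0$ arbitrarily small. Then \eqref{KV}
implies (E) for $\p$. Likewise, (D1) implies that under $\p$ a given set of capacity
zero is a.s.\ not visited at positive times.

Let $G\in\cC$. The integrand in \eqref{QV} is bounded and continuous. Hence
$(\rho,M^G)$ is tight under $\p_{\nu_n}$. In a limit $(\rho,M)$, the process $M$ is
a continuous martingale for the joint filtration, with quadratic variation
\eqref{QV}. Let $\mathrm{osc}_N(I)$ be the oscillation on the interval $I$ of
$G(\rho_t)-M^G_t-\int_0^tL_NG(\rho_r)dr$. It is a continuous functional of
$(\rho,M^G)$. Since $M^G$ is additive, \eqref{dom} gives, for $\eps\le t_0$ and
$\delta>0$,
\[
\p_{\nu_n}\big(\mathrm{osc}_N([t_0,T])>\delta\big)
\le C\,\p_\nu\big(\mathrm{osc}_N([0,T])>\delta\big)+\eps .
\]
This bound passes to the limit $(\rho,M)$. Let $N\to\infty$, using
Corollary~\ref{c:stat}, and then let $\eps\to0$. We obtain the convergence in (M).
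It also shows that $M$ is adapted to the completed filtration of $\rho$. Thus $\p$
is the law of a solution.

\emph{Uniqueness.} Let $\rho$ be any solution starting from $\rho_0$, with
filtration $(\mathcal F_t)$. For all small $\kappa$ its paths are continuous in
$\B_\kappa$. Let $f$ be bounded and Borel. By Corollary~\ref{c:res}, $R_\lambda f$
has a bounded Borel version $u$ on $\B_\kappa$ which is continuous at $\rho_0$.
Take $G_n\in\cC$ converging to $u$ in the form norm, and fix $t_0>0$.

As functionals, $-\cE(u,\cdot)=\lambda u-f$. By Theorem~\ref{t:ibp} and (M) we can
choose $N_n$ so large that $\|L_{N_n}G_n-(\lambda u-f)\|_*\to0$ and
\[
G_n(\rho_t)-G_n(\rho_{t_0})-(M^{G_n}_t-M^{G_n}_{t_0})
-\int_{t_0}^tL_{N_n}G_n(\rho_r)\,dr\to0\quad\text{ucp}.
\]
We apply (E) three times. First, the last integral converges ucp to
$\int_{t_0}^t(\lambda u-f)(\rho_r)dr$. Second,
$\la|\nabla D(G_n-G_{n'})|^2,x\ra\to0$ in $L^1(\nu)$ as $n,n'\to\infty$. Since
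$M^G$ is linear in $G$, it follows that $M^{G_n}_t-M^{G_n}_{t_0}$ converges ucp to
a continuous local martingale. Third, $\int_{t_0}^t|G_n-u|(\rho_r)dr\to0$ ucp.

Consequently $G_n(\rho_t)$ converges ucp on $(0,\infty)$ to a continuous adapted
process $\tilde u_t$, and a.s.\ $\tilde u_t=u(\rho_t)$ for a.e.\ $t$. In particular
$\tilde u$ is bounded, and $\tilde u_t\to u(\rho_0)$ as $t\to0$. The local
martingale $\tilde u_t-\int_{t_0}^t(\lambda\tilde u_r-f(\rho_r))dr$ is bounded on
bounded intervals, so it is a martingale. Therefore
\begin{equation}\label{resolvent}
\E\Big[\int_0^\infty e^{-\lambda t}f(\rho_{r+t})\,dt\,\Big|\,\mathcal F_r\Big]
=\tilde u_r\quad(r>0),\qquad
\E\int_0^\infty e^{-\lambda t}f(\rho_t)\,dt=u(\rho_0).
\end{equation}
Let $f_1,\dots,f_n$ be bounded and continuous. By iterating \eqref{resolvent} we
find that
\[
\int_{(0,\infty)^n}e^{-\sum_i\lambda_it_i}\,
\E\prod_{i=1}^nf_i(\rho_{t_1+\dots+t_i})\,dt_1\cdots dt_n
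\]
is the essential limit at $\rho_0$ of
$R_{\lambda_1}(f_1R_{\lambda_2}(f_2\cdots R_{\lambda_n}f_n))$. This number depends
neither on the solution nor on $\chi$. By uniqueness of Laplace transforms, it
determines the law of $\rho$.

\emph{Properties (i)--(iv).} We may work with the solution constructed above, which
avoids sets of capacity zero at positive times. By (D1), a subsequence of $G_n$
converges q.e.\ to $R_\lambda f$. Hence $\tilde u_r=R_\lambda f(\rho_r)$ a.s.\ for
every $r>0$. Inverting the Laplace transform in \eqref{resolvent} gives
$\E[f(\rho_{r+t})\,|\,\mathcal F_r]=p_tf(\rho_r)$, first for continuous and then for
bounded Borel $f$. This is (i).

If $\nu(\mathcal A)=0$, then $p_t1_{\mathcal A}=0$ q.e.\ by (D1). So
$\p(\rho_{2t}\in\mathcal A)=\E\,p_t1_{\mathcal A}(\rho_t)=0$, which proves (ii).

If $\mathcal A$ is an invariant set, then $1_{\mathcal A}=R_11_{\mathcal A}$ a.e.
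By Corollary~\ref{c:res}, $1_{\mathcal A}$ is a.e.\ constant near each strictly
positive point of $\B_\kappa$. These points form a convex open set of full measure,
so $\nu(\mathcal A)\in\{0,1\}$. By the spectral theorem, $p_tf\to\int f\,d\nu$ in
$L^2(\nu)$ for $f\in L^2(\nu)$, and hence in $L^1(\nu)$ for $f\in L^1(\nu)$. Taking
for $f$ the density of the law of $\rho_1$ gives (iii).

Finally, uniqueness shows that $\p_{\nu_n}$ converges to the law of the solution
for every sequence $(\nu_n)$ as above. A diagonal argument gives the continuity
in (iv).
\end{proof}

\begin{example}
Let $d\le3$, $\sigma>0$ and $k_0,r\in\R$. The phase field crystal interaction
\[
F(\rho)=\frac\sigma2\big\la\rho,\big((k_0^2+\Delta)^2+r\big)\rho\big\ra
\]
is stiff with $s=2$. Indeed, we can choose $\hat A$ equal to
$2\sigma((k_0^2-|k|^2)^2+r)$ for large $|k|$, and put the finitely many remaining
Fourier coefficients into $V_1$. Equation \eqref{DK} becomes
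\[
d\rho_t=\frac\alpha2\Delta\rho_t\,dt
+\sigma\nabla\cdot\Big(\rho_t\nabla\big((k_0^2+\Delta)^2+r\big)\rho_t\Big)dt
+\nabla\cdot(\sqrt{\rho_t}\,dW_t).
\]
This is a density functional model of the type derived in \cite{TBVL}, together
with its thermal noise. By Theorem~\ref{main} it has a global solution, unique in
law, from every positive H\"older continuous density. Coulomb or Keller--Segel
forces of any strength may be added through $V_1$. For $d=1$ the same holds with
the square gradient energy $\frac\sigma2\|\partial_y\rho\|_2^2$.
\end{example}

\appendix

\section{Estimates for finite-dimensional approximations}

Let $m:C(\T)\to C(\T)$ be a smooth map. Assume that, for some positive constants
$\bar m\ge1$, $\ell$, $\eta$ and $r_0$:
\begin{enumerate}
\item[(A1)] $\bar m^{-1}\le m\le\bar m$, and $m$ is constant outside a ball for the
norm $\|\cdot\|_2$;
\item[(A2)] $|D_hm(x)(y)|\le\ell\,(|h(y)|+\|h\|_2)$;
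\item[(A3)] $|m(x)(y)-m(x')(y')|\le\eta$ for all $x,x'$, whenever $|y-y'|\le r_0$.
\end{enumerate}
Fix $N$ and write $J=J_N$. For $x\in b+E_N$ define a symmetric operator on $E_N$ by
\[
K(x)h=-\nabla\cdot\big((1-J^2)\nabla h+J(m(x)J\nabla h)\big).
\]
It satisfies $\bar m^{-1}\|\nabla h\|_2^2\le\la h,Kh\ra\le\bar m\|\nabla h\|_2^2$.
Let $X$ be the diffusion on $b+E_N$ with generator $\cL f=\dg(KDf)$, started from
$x$. Denote its semigroup by $P_t$ and its martingale part by $\mathcal M$, so that
$d[\mathcal M]_t=2K(X_t)dt$. The coefficient $K$ is smooth, and constant outside a
compact set. Hence $X$ has all moments, and $P_t$ preserves $C_b^\infty$.

\begin{theorem}\label{t:gal}
Let $a=\kappa\theta/8$, and let $q>2d/a$ be an even integer. There is $\eta>0$,
depending only on $d,A,\chi,\kappa,q$ and $\bar m$, with the following property. If
(A1)--(A3) hold, then there exist $T_0>0$ and, for each $R$, a constant $C$, both
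independent of $N$, such that
\begin{align}
\E\,|X_t-X_r|_{\kappa/4}^q&\le C(t-r)^{aq},\label{gal1}\\
\|P_t(x,\cdot)-P_t(x',\cdot)\|_{TV}&\le Ct^{-1/2}\|x-x'\|_{-1}\label{gal2}
\end{align}
for $0\le r<t\le T_0$ and all $x,x'\in b+E_N$ with $|x|_\kappa,|x'|_\kappa\le R$.
\end{theorem}

\subsection{A Bismut-type formula}

Define the $E_N$-valued process $Y$ by $Y_0=0$ and the linear equation
\begin{equation}\label{Y}
dY_t=A(X_t-KY_t)\,dt+d\mathcal N_t,\qquad
\la h,d\mathcal N_t\ra=-\tfrac12\big\la K^{-1}\big((D_hK)Y_t+h\big),d\mathcal M_t\big\ra,
\end{equation}
where $h\in E_N$, and $K$ and $D_hK$ are evaluated at $X_t$. Put $U_t=J\nabla Y_t$.
By ellipticity and (A2), for $h,w\in E_N$,
\begin{equation}\label{DKbound}
\big\la(D_hK)w,K^{-1}(D_hK)w\big\ra
\le2\bar m\ell^2\big(\|hJ\nabla w\|_2^2+\|h\|_2^2\|J\nabla w\|_2^2\big).
\end{equation}
The next lemma is a formula of Bismut--Elworthy--Li type \cite{Bis,EL}, adapted to
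the divergence form of $\cL$.

\begin{lemma}\label{l:bismut}
Let $\Phi:b+E_N\to E_N$ be smooth, with all derivatives of polynomial growth. Then,
for $t>0$,
\[
\E\dg\Phi(X_t)=-\frac1t\,\E\la\Phi(X_t),Y_t\ra .
\]
\end{lemma}

\begin{proof}
Write $D_i=D_{e_i}$ and $w_i=\la w,e_i\ra$. Since
$D_i\dg\Phi=\dg D_i\Phi-\la Ae_i,\Phi\ra$, we have $D\cL=\vec\cL D$, where
\begin{equation}\label{comm}
(\vec\cL w)_i=\cL w_i+\dg\big((D_iK)w\big)-\la e_i,AKw\ra .
\end{equation}
Taking formal adjoints with respect to the Gaussian measure gives
$\cL\dg=\dg\vec\cL^*$, where
\[
\la\vec\cL^*\Phi,w\ra=\la\cL\Phi,w\ra-\sum_i\la D\Phi_i,(D_iK)w\ra-\la\Phi,AKw\ra .
\]
By It\^o's formula and \eqref{Y}, the drift of $\la\Phi(X),Y\ra$ equals
\begin{equation}\label{drift}
\la\vec\cL^*\Phi(X),Y\ra-\dg\Phi(X).
\end{equation}
The second term comes from the inhomogeneous terms $AX_t$ and $h$ in \eqref{Y}. Let
$Y^w$ solve \eqref{Y} without these two terms and with $Y_0^w=w$. Define
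$\Phi^r$, $0\le r\le t$, by
$\la\Phi^r(x),w\ra=\E_x\la\Phi(X_{t-r}),Y^w_{t-r}\ra$. The equation for $Y^w$ is
linear, with coefficients in $C_b^\infty$. So $\Phi^r$ is smooth with derivatives
of polynomial growth, and it solves $\partial_r\Phi^r+\vec\cL^*\Phi^r=0$ with
$\Phi^t=\Phi$.

It follows that $(\partial_r+\cL)\dg\Phi^r=0$, so $\E\dg\Phi^r(X_r)$ does not depend
on $r$. By \eqref{drift},
\[
\E\la\Phi(X_t),Y_t\ra=-\int_0^t\E\dg\Phi^r(X_r)\,dr=-t\,\E\dg\Phi(X_t).\qedhere
\]
\end{proof}

\subsection{Moment estimates}

For a constant $c\in[\bar m^{-1},\bar m]$ let $K_c=-\Delta(1+(c-1)J^2)$ and
$S^c_t=e^{-tK_cA}$. Then
\[
(K-K_c)h=-\nabla\cdot J\big((m-c)J\nabla h\big).
\]
We say that a multiplier $\mathsf P$ has order $p$ if its symbol satisfies
$|\partial^{\mathbf j}\hat{\mathsf P}(k)|\le C_{\mathbf j}|k|^{p-|\mathbf j|}$ on
$\R^d\setminus\{0\}$, uniformly in $N$ and $c$. Put
$g^p_t(y)=(t^\theta+|y|)^{-d-p}$ for $y\in\T$.

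\begin{lemma}\label{l:lin}
The following bounds are uniform in $N$, in $c$ and in $t,T\in(0,1]$.
\begin{enumerate}
\item[(a)] If $\mathsf P$ has order $p>0$, then the kernel of $\mathsf PS_t^c$ has
mean zero and is bounded by $Cg^p_t$. If $p>\kappa$, then
$\|\mathsf PS_t^cx\|_\infty\le Ct^{(\kappa-p)\theta}|x|_\kappa$.
\item[(b)] The operator
$\mathcal R_cf(t)=\int_0^tJ^2\nabla S^c_{t-r}A\,\nabla\cdot f(r)\,dr$ is bounded on
$L^q((0,T)\times\T;\R^d)$ for $1<q<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The symbol $\lambda_c$ of $K_cA$ has order $1/\theta$ and is bounded below by a
multiple of $|k|^{1/\theta}$. Consider the kernel on $\R^d$. Its dyadic piece with
$|k|\sim2^j$, $j\in\mathbb Z$, is bounded by
$C_n2^{j(d+p)}(1+2^jt^\theta+2^j|y|)^{-n}$ for every $n$, by integration by parts.
Summation over $j$ and periodisation give the kernel bound. Since the kernel has
mean zero, the last bound in (a) follows from
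$\int|y|^\kappa g_t^p(y)dy\le Ct^{(\kappa-p)\theta}$.

The space-time symbol of $\mathcal R_c$ is
$-\chi(k/N)^2\hat A(k)\,k\otimes k/(i\varpi+\lambda_c(k))$. Its derivatives
$\partial_\varpi^n\partial_k^{\mathbf j}$ are bounded by
$C|\varpi|^{-n}|k|^{-|\mathbf j|}$. We may cut it off smoothly near $k=0$. Then (b)
follows from the Marcinkiewicz multiplier theorem and transference \cite{Gra}.
\end{proof}

Let $\nn{\cdot}$ denote the norm of $L^q(\Omega\times\T)$, and $\nn{\cdot}_T$ the
norm of $L^q(\Omega\times(0,T)\times\T)$.

\begin{proposition}\label{p:mom}
Let $q>4d/\kappa$ be an even integer. There are $\eta>0$ and $C$, depending only on
$d,A,\chi,\kappa,q$ and $\bar m$, with the following property. If (A1)--(A3) hold,
then there is $T_0\in(0,1]$, independent of $N$ and $x$, such that for $t\le T_0$
\begin{align}
\nn{U}_t&\le C(1+|x|_\kappa)\,t^{(1+\kappa)\theta+1/q},\label{mom1}\\
\big(\E|X_t-x|_{\kappa/2}^q\big)^{1/q}&\le C(1+|x|_\kappa)\,t^{\kappa\theta/4}.\label{mom2}
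\end{align}
\end{proposition}

\begin{proof}
In this proof $C$ does not depend on $\eta$, $r_0$ or $\ell$, while $T_0$ may. Put
\[
\cY=\sup_{0<t\le T_0}t^{-(1+\kappa)\theta-1/q}\,\nn{U}_t .
\]
This number is finite, because $\nn{U_t}\le C_{N,x}\sqrt t$ and
$(1+\kappa)\theta<1/2$. H\"older's inequality on the intervals
$[2^{-j-1}t,2^{-j}t]$ gives
\begin{equation}\label{hardy}
\int_0^t(t-r)^{-p\theta}\,\nn{U_r}\,\frac{dr}r\le C\cY\,t^{(1+\kappa-p)\theta},
\qquad 0\le p\le1+\kappa .
\end{equation}

\emph{Step 1: $X$ in terms of $Y$.} Fix $\beta\in\{0,3\kappa/4\}$, $t\le T_0$ and
$y\in\T$, and freeze the coefficient at $c=m(x)(y)$. Let $h\in E_N$ represent
evaluation at $y$ on $E_N$. Put
\[
h_r=|\nabla|^\beta S^c_{t-r}h,\qquad \xi_r=\la X_r,h_r\ra-\la x,h_0\ra .
\]
Then $\xi_0=0$ and $\xi_t=|\nabla|^\beta(X_t-S_t^cx)(y)$. Split
$\cL=\dg(K_cD\,\cdot)+\dg((K-K_c)D\,\cdot)$, and apply Lemma~\ref{l:bismut} to the
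second part. This gives
\[
\frac d{dr}\E\xi_r^q=q(q-1)\la h_r,K_ch_r\ra\,\E\xi_r^{q-2}
-\frac qr\,\E\big[\xi_r^{q-1}\la(K-K_c)h_r,Y_r\ra\big].
\]
Integrate and use H\"older's inequality. We obtain a quadratic inequality for
$\sup_{r\le t}\|\xi_r\|_{L^q(\Omega)}$, which yields
\[
\|\xi_t\|_{L^q(\Omega)}\le q\Big(\int_0^t\la h_r,K_ch_r\ra dr\Big)^{1/2}
+q\int_0^t\|\la(K-K_c)h_r,Y_r\ra\|_{L^q(\Omega)}\frac{dr}r .
\]
The first integral is at most
$C\sum_{k\ne0}|k|^{2\beta}\min\{t|k|^2,|k|^{-2s}\}\le Ct^{2(H-\beta)\theta}$. By
(A3) and Lemma~\ref{l:lin}(a),
\[
|\la(K-K_c)h_r,Y_r\ra|\le C\int\big(\eta+1_{\{|y-y'|>r_0\}}\big)
g^{1+\beta}_{t-r}(y-y')\,|U_r(y')|\,dy' .
\]
If $T_0$ is small, this convolution kernel has $L^1$ norm at most
$C\eta(t-r)^{-(1+\beta)\theta}$. Furthermore
$S^c_tx-x=-\int_0^tK_cAS_r^cx\,dr$, so Lemma~\ref{l:lin}(a) gives
$\||\nabla|^\beta(S_t^cx-x)\|_\infty\le Ct^{(\kappa-\beta)\theta}|x|_\kappa$. All
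these bounds are uniform in $c$. Take the $L^q$ norm in $y$, and use Young's
inequality and \eqref{hardy}. The result is
\begin{equation}\label{Xbound}
\nn{\,|\nabla|^\beta(X_t-x)}\le Ct^{(\kappa-\beta)\theta}(1+|x|_\kappa+\eta\cY).
\end{equation}

\emph{Step 2: $Y$ in terms of $X$.} For every $c$, the mild form of \eqref{Y} reads
\[
U=\mathcal R_c\big[(m(X)-c)U\big]+I^c+\tilde I^c,\qquad
I^c_t=\int_0^tJ\nabla S^c_{t-r}AX_r\,dr,\qquad
\tilde I^c_t=\int_0^tJ\nabla S^c_{t-r}\,d\mathcal N_r .
\]
Partition $\T$ into congruent cubes $\mathsf Q$, so small that the concentric cubes
$3\mathsf Q$ have diameter at most $\min\{r_0,1/2\}$. On $\mathsf Q$ we use the last
identity with $c$ equal to the value of $m(x)$ at the centre of $\mathsf Q$. Call
the three resulting functions on $\T$ respectively $\mathcal R$, $I$ and
$\tilde I$. Let $T\le T_0$.

Split $(m-c)U$ into its parts inside and outside $3\mathsf Q$. To the first part we
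apply (A3) and Lemma~\ref{l:lin}(b). By Lemma~\ref{l:lin}(a), the second part
contributes at most $C_{r_0}\int_0^t\|U_r\|_1dr$ at each point of $\mathsf Q$. Each
point lies in at most $3^d$ of the cubes $3\mathsf Q$. Summing $q$-th powers
therefore gives
\[
\nn{\mathcal R}_T\le(C\eta+C_{r_0}T)\,\nn U_T .
\]
Next, Lemma~\ref{l:lin}(a) gives
\[
|I_t|\le C\int_0^tg^{2s+1}_{t-r}*|X_r-x|\,dr+Ct^{(1+\kappa)\theta}|x|_\kappa .
\]
Since $\|g_t^{2s+1}\|_1\le Ct^{\theta-1}$, it follows from \eqref{Xbound} with
$\beta=0$ that
\[
\nn{I_t}\le Ct^{(1+\kappa)\theta}(1+|x|_\kappa+\eta\cY).
\]
Finally, each component of $\tilde I_t(y)$ has the form
$\int_0^t\la h_r,d\mathcal N_r\ra$, with $|h_r|\le Cg^1_{t-r}(y-\cdot)$ and
$\|h_r\|_{-1}^2\le C(t-r)^{-d\theta}$. Put $v_r(y)=\|U_r(y)\|_{L^q(\Omega)}^2$. By
\eqref{DKbound} and the inequalities of Burkholder--Davis--Gundy and Minkowski,
\[
\|\tilde I_t(y)\|^2_{L^q(\Omega)}\le C\ell^2\int_0^t\Big(\big((g^1_{t-r})^2*v_r\big)(y)
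+\|g^1_{t-r}\|_2^2\|v_r\|_1\Big)dr+Ct^{1-d\theta}.
\]
Here $\|g_t^1\|_2^2\le Ct^{2H\theta-1}$, which is integrable exactly because
$s>d/2$. Also $1-d\theta=2(1+H)\theta$. Young's inequality in $L^{q/2}$ gives
\[
\nn{\tilde I}_T\le C\ell T^{H\theta}\nn U_T+CT^{(1+H)\theta+1/q}.
\]

Altogether,
\[
\cY\le\big(C\eta+C_{r_0}T_0+C\ell T_0^{H\theta}\big)\cY+C(1+|x|_\kappa).
\]
Choose first $\eta$ and then $T_0$ so that the bracket is at most $1/2$. This proves
\eqref{mom1}. The bound \eqref{mom2} follows from \eqref{Xbound} with
$\beta=3\kappa/4$ and the Sobolev embedding, as $d/q<\kappa/4$.
\end{proof}

\subsection{Dependence on the initial state}

\begin{proof}[Proof of Theorem~\ref{t:gal}]
Choose $\eta\le1/(8\bar m)$ such that Proposition~\ref{p:mom} applies with both
$\kappa$ and $\kappa/2$. Constants may now depend on $m$ and $R$, but not on $N$. By
the Markov property and \eqref{mom2} for $\kappa/2$,
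\[
\E|X_t-X_r|^q_{\kappa/4}\le C(t-r)^{aq}\,\E(1+|X_r|_{\kappa/2})^q .
\]
Together with \eqref{mom2} for $\kappa$, this proves \eqref{gal1}.

The set $\{|x|_\kappa\le R\}$ is convex. For \eqref{gal2} it is thus enough to prove
\begin{equation}\label{grad}
\|\nabla DP_Tf(x)\|_2\le CT^{-1/2}\qquad
\text{for }f\in C_b^\infty,\ |f|\le1,\ T\le T_0 .
\end{equation}
Let $\bar K=K(x)$, $\|h\|_{\bar K}^2=\la h,\bar Kh\ra$ and $w_t=DP_{T-t}f$.
Computing the variance of $f(X_T)$ gives
\begin{equation}\label{energy}
\int_0^T\E\|w_t(X_t)\|_{\bar K}^2\,dt\le C .
\end{equation}

\emph{Step 1: a differential inequality.} Define
\[
\Gamma_t=(\bar K^{-1}+tA)^{-1},\qquad
\Psi_t(w)=\big(1+\la w,\Gamma_tw\ra\big)^{1/2},\qquad
\phi(t)=\E\,\Psi_t(w_t(X_t)).
\]
The function $\Psi_t$ is convex. We omit its arguments, and write
$\Psi'=(\Psi_i)$ and $\Psi''=(\Psi_{ij})$ for its derivatives in $w$. Put
$B_i=(D_iK)w$. We have $\partial_tw=-\vec\cL w$, so \eqref{comm} gives
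\[
\phi'=\E\Big[\partial_t\Psi+\la A\Psi',Kw\ra
+\sum_{i,j}\Psi_{ij}\la Dw_i,KDw_j\ra-\sum_i\Psi_i\dg B_i\Big].
\]
Now $\Psi_i\dg B_i=\dg(\Psi_iB_i)-\sum_j\Psi_{ij}\la Dw_j,B_i\ra$. Apply
Lemma~\ref{l:bismut} to the divergence, and complete the square using
$\Psi''\ge0$. This yields
\begin{equation}\label{phi}
\phi'\ge\E\Big[\partial_t\Psi+\la A\Psi',Kw\ra
-\frac14\sum_{i,j}\Psi_{ij}\la B_i,K^{-1}B_j\ra
+\frac1t\la(D_{\Psi'}K)w,Y_t\ra\Big].
\end{equation}

\emph{Step 2: the terms in \eqref{phi}.} Let $z=\Gamma_tw$. Then $\Psi'=z/\Psi$ and
$\bar Kw=z+t\bar KAz$. Put
\[
\cD=\la Az,\bar Kw\ra=\la z,Az\ra+t\|Az\|_{\bar K}^2 .
\]
We have $\|w\|_{\bar K}^2=\la w,z\ra+t\cD$. Consequently
\begin{equation}\label{alg}
\|w\|_{\bar K}^2\le\Psi^2+t\cD,\qquad t\|Az\|_{\bar K}\le\|w\|_{\bar K},\qquad
\Psi\le1+\|w\|_{\bar K}.
\end{equation}
Since $\partial_t\Psi=-\la z,Az\ra/(2\Psi)$, the first two terms satisfy
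\[
\partial_t\Psi+\la A\Psi',Kw\ra\ge\frac{\cD}{2\Psi}
-\bar m\,\|m(X_t)-m(x)\|_\infty\frac{\|w\|_{\bar K}^2}{t\Psi}.
\]
By (A2) and (A3), $\|m(X_t)-m(x)\|_\infty\le\min\{\eta,2\ell\|X_t-x\|_\infty\}$.

Let $\bar\Gamma_t=(\bar m^{-1}(-\Delta)^{-1}+tA)^{-1}$. It dominates $\Gamma_t$, it
is diagonal in the Fourier basis, and
\[
\|\bar\Gamma_t\|\le Ct^{-2\theta},\qquad
\operatorname{tr}\bar\Gamma_t\le C\sum_{k}\frac{|k|^2}{1+t|k|^{2s+2}}
\le Ct^{-(d+2)\theta}=Ct^{2H\theta-1}.
\]
We have $\Psi''\le\bar\Gamma_t/\Psi$ and $\|e_i\|_\infty\le\sqrt2$. So
\eqref{DKbound} gives
\[
\sum_{i,j}\Psi_{ij}\la B_i,K^{-1}B_j\ra
\le Ct^{2H\theta}\,\frac{\|w\|_{\bar K}^2}{t\Psi}.
\]
From $\la z,\bar\Gamma_t^{-1}z\ra\le\la z,\Gamma_t^{-1}z\ra\le\Psi^2$ we get
$\|\Psi'\|_2\le Ct^{-\theta}$ and $\|\Psi'\|_\infty\le Ct^{-(1+d/2)\theta}$. Hence
$\|\Psi'\|_p\le Ct^{-(1+d/q)\theta}$ for $1/p=1/2-1/q$. By (A2) and H\"older's
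inequality,
\[
|\la(D_{\Psi'}K)w,Y_t\ra|=\Big|\int(D_{\Psi'}m)\,J\nabla w\cdot U_t\,dy\Big|
\le Ct^{-(1+d/q)\theta}\|U_t\|_q\|w\|_{\bar K}.
\]
Combine these bounds with \eqref{alg}, and decrease $T_0$ if necessary. The
expression under the expectation in \eqref{phi} is then at least
\begin{equation}\label{lower}
\frac{\cD}{4\Psi}-\frac{Z_t}t\big(\Psi+\|w\|_{\bar K}\big),\qquad
Z_t=C\big(\|X_t-x\|_\infty+t^{2H\theta}+t^{-(1+d/q)\theta}\|U_t\|_q\big).
\end{equation}

\emph{Step 3: conclusion.} Proposition~\ref{p:mom} gives
$\int_{t/2}^t\E Z_r^q\,dr\le Ct^{1+2aq}$. Since $aq>1$, dyadic summation yields
\begin{equation}\label{Z}
\int_0^{T_0}t^{-2}\,\E(t^{-a}Z_t)^q\,dt\le C .
\end{equation}
We may assume $T_0^a\le1/4$. By \eqref{alg}, $\|w\|_{\bar K}\le\Psi+t\cD/\Psi$. So on
the event $\{Z_t\le t^a\}$ the expression in \eqref{lower} is at least
$-2t^{a-1}\Psi$. On the complement we have $Z_t\le(t^{-a}Z_t)^{q/2}$. Therefore
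\[
\phi'(t)\ge-2t^{a-1}\phi(t)-\mathsf e(t),\qquad
\mathsf e(t)=\frac1t\,\E\Big[(t^{-a}Z_t)^{q/2}\big(1+2\|w_t(X_t)\|_{\bar K}\big)\Big].
\]
By the Cauchy--Schwarz inequality, \eqref{energy} and \eqref{Z}, we have
$\int_0^T\mathsf e(t)\,dt\le C$. Gronwall's lemma gives $\phi(0)\le C(1+\phi(t))$
for all $t\le T$. Average over $t\in(0,T)$, and use \eqref{alg} and \eqref{energy}.
This gives $\phi(0)\le CT^{-1/2}$. Since $\Gamma_0=\bar K$, we have
$\phi(0)\ge\|DP_Tf(x)\|_{\bar K}$, and \eqref{grad} follows.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Bis} J.-M. Bismut, \emph{Large Deviations and the Malliavin Calculus},
Birkh\"auser, 1984.

\bibitem{Bog} V.~I. Bogachev, \emph{Gaussian Measures}, Amer. Math. Soc., 1998.

\bibitem{Borell} C. Borell, Convex measures on locally convex spaces,
\emph{Ark. Mat.} 12 (1974), 239--252.

\bibitem{CF} F. Cornalba and J. Fischer, The Dean--Kawasaki equation and the
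structure of density fluctuations in systems of diffusing particles,
\emph{Arch. Ration. Mech. Anal.} 247 (2023).

\bibitem{Dean} D.~S. Dean, Langevin equation for the density of a system of
interacting Langevin processes, \emph{J. Phys. A} 29 (1996), L613--L617.

\bibitem{DZ} A. Debussche and L. Zambotti, Conservative stochastic Cahn--Hilliard
equation with reflection, \emph{Ann. Probab.} 35 (2007), 1706--1739.

\bibitem{DS1} L. Dello Schiavo, The Dirichlet--Ferguson diffusion on the space of
probability measures over a closed Riemannian manifold, \emph{Ann. Probab.} 50
(2022), 591--648.

\bibitem{DS2} L. Dello Schiavo, Massive particle systems, Wasserstein Brownian
motions, and the Dean--Kawasaki equation, arXiv:2411.14936.

\bibitem{DSK} L. Dello Schiavo and V. Konarovskyi, Ill-posedness of the pure-noise
Dean--Kawasaki equation, arXiv:2501.09677.

\bibitem{DKP} A. Djurdjevac, H. Kremp and N. Perkowski, Weak error analysis for a
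nonlinear SPDE approximation of the Dean--Kawasaki equation, \emph{Stoch. PDE:
Anal. Comp.} (2024).

\bibitem{EL} K.~D. Elworthy and X.-M. Li, Formulae for the derivatives of heat
semigroups, \emph{J. Funct. Anal.} 125 (1994), 252--286.

\bibitem{FG} B. Fehrman and B. Gess, Well-posedness of the Dean--Kawasaki and the
nonlinear Dawson--Watanabe equation with correlated noise, \emph{Arch. Ration.
Mech. Anal.} 248 (2024).

\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet Forms and
Symmetric Markov Processes}, 2nd ed., de Gruyter, 2011.

\bibitem{GGKO} B. Gess, R.~S. Gvalani, F. Kunick and F. Otto, Thermodynamically
consistent and positivity-preserving discretization of the thin-film equation with
thermal noise, arXiv:2109.06083.

\bibitem{GOS} B. Gess, F. Otto and M. Sauerbrey, Dirichlet form approach to
stochastic thin-film equations, arXiv:2610.42086.

\bibitem{GoJ} P. Gon\c{c}alves and M. Jara, Nonlinear fluctuations of weakly
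asymmetric interacting particle systems, \emph{Arch. Ration. Mech. Anal.} 212
(2014), 597--644.

\bibitem{Gra} L. Grafakos, \emph{Classical Fourier Analysis}, 3rd ed., Springer,
2014.

\bibitem{GPP} L. Gr\"afner, N. Perkowski and S. Popat, Energy solutions of singular
SPDEs on Hilbert spaces with applications to domains with boundary conditions,
arXiv:2411.07680.

\bibitem{GuJ} M. Gubinelli and M. Jara, Regularization by noise and stochastic
Burgers equations, \emph{Stoch. PDE: Anal. Comp.} 1 (2013), 325--350.

\bibitem{GP} M. Gubinelli and N. Perkowski, The infinitesimal generator of the
stochastic Burgers equation, \emph{Probab. Theory Related Fields} 178 (2020),
1067--1124.

\bibitem{GT} R.~S. Gvalani and M. Tempelmayr, Stochastic estimates for the
thin-film equation with thermal noise, arXiv:2309.15829.

\bibitem{Kawasaki} K. Kawasaki, Stochastic model of slow dynamics in supercooled
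liquids and dense colloidal suspensions, \emph{Physica A} 208 (1994), 35--64.

\bibitem{KV} C. Kipnis and S.~R.~S. Varadhan, Central limit theorem for additive
functionals of reversible Markov processes and applications to simple exclusions,
\emph{Comm. Math. Phys.} 104 (1986), 1--19.

\bibitem{KLR1} V. Konarovskyi, T. Lehmann and M. von Renesse, Dean--Kawasaki
dynamics: ill-posedness vs.\ triviality, \emph{Electron. Commun. Probab.} 24
(2019).

\bibitem{KLR2} V. Konarovskyi, T. Lehmann and M. von Renesse, On Dean--Kawasaki
dynamics with smooth drift potential, \emph{J. Stat. Phys.} 178 (2020), 666--681.

\bibitem{KM} V. Konarovskyi and F. M\"uller, Dean--Kawasaki equation with initial
condition in the space of positive distributions, \emph{J. Evol. Equ.} 24 (2024).

\bibitem{KR} V. Konarovskyi and M. von Renesse, Modified massive Arratia flow and
Wasserstein diffusion, \emph{Comm. Pure Appl. Math.} 72 (2019), 764--800.

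\bibitem{LZ} T.~J. Lyons and W. Zheng, A crossing estimate for the canonical
process on a Dirichlet space and a tightness result, \emph{Ast\'erisque} 157--158
(1988), 249--271.

\bibitem{MR} Z.-M. Ma and M. R\"ockner, \emph{Introduction to the Theory of
(Non-Symmetric) Dirichlet Forms}, Springer, 1992.

\bibitem{MRZ} F. M\"uller, M. von Renesse and J. Zimmer, Well-posedness for
Dean--Kawasaki models of Vlasov--Fokker--Planck type, arXiv:2411.14334.

\bibitem{RS} M. von Renesse and K.-T. Sturm, Entropic measure and Wasserstein
diffusion, \emph{Ann. Probab.} 37 (2009), 1114--1191.

\bibitem{TBVL} S. van Teeffelen, R. Backofen, A. Voigt and H. L\"owen, Derivation
of the phase-field-crystal model for colloidal solidification, \emph{Phys. Rev. E}
79 (2009), 051404.

\end{thebibliography}

\end{document}
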